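\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Zd}{{\mathbb Z^d}}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\ii}{\mathrm i}
\newcommand{\ind}{\mathbf 1}
\newcommand{\weakto}{\Rightarrow}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Coro}[Thm]{Corollary}
\newtheorem{Assumption}[Thm]{Assumption}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Example}[Thm]{Example}
\numberwithin{equation}{section}

\title[Weighted stationary random fields]{Limit theorems for weighted
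stationary random fields under an optimal projective condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\sloppy
\begin{abstract}
Klicnarov\'a, Voln\'y and Wang proved a central limit theorem for weighted
Bernoulli random fields under Hannan's condition. We replace that condition by
a compactness condition, which is necessary and sufficient among all conditions
on the covariances of the projections. We also replace the Bernoulli assumption
by commutation and tail triviality of the filtration, and show that mixing would
not be enough. For asymptotically shift-invariant weights and any ergodic
commuting filtration, asymptotic normality is shown to be equivalent to
asymptotic normality over rectangles. Finally, the constant $(p-1)^{d/2}$ in the
moment inequality of the same authors is shown to be optimal.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the asymptotic normality of weighted sums
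\[
S_n=\sum_{j\in\Zd}b_{n,j}X_j,\quad n\in\N,
\]
where $\{X_j\}_{j\in\Zd}$ is a centered, square integrable, stationary random
field and $b_n^2:=\sum_jb_{n,j}^2<\infty$. Write $\sigma_n^2=\var(S_n)$. For
i.i.d.\ variables,
\begin{equation}\label{eq:CLT}
S_n/\sigma_n\weakto\cN(0,1)
\end{equation}
holds as soon as
\begin{equation}\label{eq:flat}
\lim_{n\to\infty}\sup_{j\in\Zd}|b_{n,j}|/b_n=0.
\end{equation}
We ask how much dependence can be allowed when no regularity is required of the
weights.

In dimension one the question goes back to Hannan's work on regression
\cite{Hannan}; see \cite{PU,DMP} for later results. If $P_0$ denotes the
projection onto martingale differences at the origin, Hannan's condition is
\begin{equation}\label{eq:Hannan}
\sum_{j}\|P_0X_j\|_2<\infty.
\end{equation}

For $d\ge2$, weighted sums have mainly been studied for Bernoulli random fields,
that is, for $X_j=f(\{\epsilon_{j+k}\}_{k\in\Zd})$ with $\{\epsilon_k\}$ i.i.d.
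After results under Wu's stronger condition \cite{EVW,BD}, Klicnarov\'a, Voln\'y
and Wang \cite[Theorem 2.5]{KVW} proved that a Bernoulli random field with
\eqref{eq:Hannan} satisfies \eqref{eq:CLT} whenever \eqref{eq:flat} holds and
\begin{equation}\label{eq:liminf}
\liminf_{n\to\infty}\sigma_n/b_n>0.
\end{equation}
This is the closest earlier result. Rates of convergence for weighted Bernoulli
random fields were later obtained by Giraudo \cite{Giraudo}. Two questions are
raised in \cite{KVW}: how to treat fields $\{\epsilon_k\}$ that are only
stationary, and whether the constant in the moment inequality proved there is
optimal.

For commuting filtrations, progress on the first question has concerned
unweighted sums over rectangles. Voln\'y proved that martingale differences have
a normal limit if one coordinate shift is ergodic \cite{V15}, and that they have
some limit if the action is ergodic \cite{V19,V26}. The actions for which the
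limit is always normal are characterized in \cite{GLV,V26}, and projective
criteria for rectangles are given in \cite{PZ,CDM}. Along a different line,
Dedecker \cite{Dedecker} treats sets with small boundary under a lexicographic
$L^1$ criterion, which we do not claim to recover.

Here we weaken both hypotheses that \cite{KVW} makes on the field. Hannan's
condition is the absolute convergence of the $L^2$-valued Fourier series
\begin{equation}\label{eq:F}
F(\theta)=\sum_{j\in\Zd}e^{-\ii\langle j,\theta\rangle}P_0X_j .
\end{equation}
We show that it suffices that $F/(1+\|F\|_2)$ take its values in a compact set
(Corollary~\ref{cor:main}). Neither summability nor a bounded spectral density
is needed. No weaker condition on the numbers $\E(P_0X_i\,P_0X_j)$ is
sufficient, even for Bernoulli random fields. Both statements follow from an
exact criterion for each individual sequence of weights
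(Theorem~\ref{thm:main}), in which \eqref{eq:flat} and \eqref{eq:liminf} do not
appear.

In these results $\{\epsilon_k\}$ need not be independent. For $d\le2$ we only
ask for a commuting filtration with a trivial tail; for $d\ge3$ we need one more
commutation property. Mixing cannot replace tail triviality. On the other hand,
for asymptotically shift-invariant weights no tail assumption is needed: for an
ergodic action and continuous $F$, the central limit theorem holds for all such
weights if and only if it holds for rectangles (Theorem~\ref{thm:general}).

The proofs have two ingredients. The first is an approximation of the
projections of $S_n$ in a fixed finite-dimensional space, which takes the place
of $m$-dependent approximation. The second is a multiparameter version of
McLeish's martingale central limit theorem (Proposition~\ref{prop:array}),
obtained by inserting Gaussian multipliers in one direction at a time.

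Section~\ref{sec:main} contains the main theorem, and Section~\ref{sec:general}
treats general commuting filtrations. Sums over sets and the mixing
counterexample are in Section~\ref{sec:sets}. The question on the constant is
answered in Section~\ref{sec:constant}.

\section{A central limit theorem}\label{sec:main}

Let $\{T_j\}_{j\in\Zd}$ be a measure-preserving action on
$(\Omega,\mathcal B,\PP)$, write $U^jY=Y\circ T_j$, and let
$\epsilon_j=\epsilon_0\circ T_j$ be random variables or vectors generating
$\mathcal B$. Set
\[
\cF_i^{(q)}=\sigma(\epsilon_j:j_q\le i),\qquad
\E_i^{(q)}=\E(\,\cdot\mid\cF_i^{(q)}),\qquad i\in\Z,\ q=1,\dots,d.
\]
We call the filtration \emph{commuting} if all the operators $\E_i^{(q)}$
commute. In that case
\[
P_j=\prod_{q=1}^d\bigl(\E^{(q)}_{j_q}-\E^{(q)}_{j_q-1}\bigr),\quad j\in\Zd,
\]
are mutually orthogonal projections of $L^2$, and $U^kP_j=P_{j+k}U^k$. Let
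$H=P_0L^2$ and
\[
\cM_m=\cF^{(1)}_{-m}\vee\dots\vee\cF^{(d)}_{-m},\quad m\in\N.
\]

\begin{Assumption}\label{ass:K}
The filtration is commuting, and
\begin{itemize}
\item[(i)] $\bigcap_m\cM_m$ is trivial;
\item[(ii)] if $d\ge3$, each $\E(\,\cdot\mid\cM_m)$ commutes with each
$\E_i^{(q)}$.
\end{itemize}
\end{Assumption}

The assumption holds for i.i.d.\ $\{\epsilon_j\}$. More generally, it holds when
the restrictions of $\{\epsilon_j\}$ to the lines parallel to one axis are
independent copies of a stationary sequence with trivial past tail. Indeed, all
the operators involved then act line by line, by conditioning on a past.

We write $|j|=\max_q|j_q|$, $\ell(j)=j_1+\dots+j_d$, and $e_1,\dots,e_d$ for the
unit vectors. Note that
\begin{equation}\label{eq:geom}
\ell(j)\le0\ \text{ and }\ |j|\ge dm\quad\Longrightarrow\quad\min_qj_q\le-m.
\end{equation}
The action is \emph{mixing of order $k$} if
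$\E\prod_{a=1}^kU^{j^a}f_a\to\prod_{a=1}^k\E f_a$ for bounded $f_1,\dots,f_k$, as
the mutual distances of $j^1,\dots,j^k$ tend to infinity. Mixing means mixing of
order two. We begin with two lemmas.

\begin{Lem}\label{lem:basic}
Under Assumption~\ref{ass:K}:
\begin{itemize}
\item[(a)] $\E(\,\cdot\mid\cM_m)$ commutes with $P_0$, in every dimension;
\item[(b)] $Y=\sum_jP_jY$ for every centered $Y\in L^2$;
\item[(c)] the action is mixing of all orders.
\end{itemize}
Part \textup{(ii)} of the assumption is not needed for \textup{(b)} and
\textup{(c)}.
\end{Lem}

\begin{proof}
(a) Only $d=2$ needs an argument, and we use that of \cite[Proposition 2]{GLV}.
If $i\le-m$, then $\cF_i^{(1)}\subset\cM_m$. Let $i>-m$, and let $Y,Z$ be bounded
and measurable for $\cF^{(1)}_{-m}$ and $\cF^{(2)}_{-m}$ respectively. Then
$\E_i^{(1)}(YZ)=Y\,\E^{(2)}_{-m}\E_i^{(1)}Z$ is $\cM_m$-measurable. So the
self-adjoint operator $\E_i^{(1)}$ leaves $L^2(\cM_m)$ invariant, and hence
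commutes with the projection onto it. The same holds for $\E_i^{(2)}$.

(b) The sum of $P_j$ over $(-m,m]^d$ is $\prod_q(\E_m^{(q)}-\E_{-m}^{(q)})$, and
each factor converges strongly to $I-\E$.

(c) We may assume that $f_1,\dots,f_k$ depend on finitely many $\epsilon_j$.
After relabelling and translating, $j^k=0$ and $\ell(j^a)\le0$ for all $a$. By
\eqref{eq:geom}, for any given $m$ the product $\prod_{a<k}U^{j^a}f_a$ is
$\cM_m$-measurable once the distances are large. Since
$\E(f_k\mid\cM_m)\to\E f_k$ in $L^1$, the claim follows by induction on $k$.
\end{proof}

The second lemma is the weighted form of the Blum--Hanson theorem \cite{BH}.

\begin{Lem}\label{lem:BH}
If the action is mixing and $f\in L^1$, then
$\|\sum_ja_j(U^jf-\E f)\|_1\to0$ as $\sup_j|a_j|\to0$, uniformly over
$\sum_j|a_j|\le1$.
\end{Lem}

\begin{proof}
By density we may take $f$ bounded. For every $R$, the variance of the sum is
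then at most $(2R+1)^d\var(f)\sup_j|a_j|+\sup_{|k|>R}|\cov(f,U^kf)|$.
\end{proof}

Let $X_j=U^jX_0$, where $X_0\in L^2$ and $X_0=\sum_jP_jX_0$. Under
Assumption~\ref{ass:K} the last condition just says that $\E X_0=0$. We define
$S_n$ as the $L^2$ limit of the sums over $[-N,N]^d$, and consider only weights
for which it exists. Whenever we divide by $\sigma_n$, it is assumed positive.
Set
\[
h_{n,k}=P_0U^{-k}S_n=\sum_jb_{n,j}P_0X_{j-k}.
\]
Then $S_n=\sum_kU^kh_{n,k}$ and $\sigma_n^2=\sum_k\|h_{n,k}\|_2^2$. Let
$H_X\subset H$ be the closed span of $\{P_0X_j\}_{j\in\Zd}$. Fix any orthonormal
basis $g_1,g_2,\dots$ of $H_X$, finite or infinite, and let $\Pi_r$ be the
projection onto the span of $\{g_s:s\le r\}$.

Two such fields, possibly on different spaces, are called \emph{projectively
equivalent} if the numbers $\E(P_0X_i\,P_0X_j)$, $i,j\in\Zd$, are the same for
both. Equivalent fields have the same covariances, and Hannan's condition holds
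for both or for neither. We can now state the main result.

\begin{Thm}\label{thm:main}
Suppose Assumption~\ref{ass:K} holds, and consider the conditions
\begin{gather}
\lim_{n\to\infty}\ \sup_{k\in\Zd}\frac{\|h_{n,k}\|_2}{\sigma_n}=0,
\label{eq:small}\\
\lim_{r\to\infty}\limsup_{n\to\infty}\frac1{\sigma_n^2}
\sum_{k\in\Zd}\|(I-\Pi_r)h_{n,k}\|_2^2=0.\label{eq:tight}
\end{gather}
\begin{itemize}
\item[(a)] If both hold, then $S_n/\sigma_n\weakto\cN(0,1)$.
\item[(b)] If one of them fails, then \eqref{eq:CLT} fails, with the same
weights, for some Bernoulli random field projectively equivalent to $\{X_j\}$.
\end{itemize}
\end{Thm}

The two conditions are preserved by isometries of $H_X$. They are therefore
necessary and sufficient for \eqref{eq:CLT} to hold for all fields that satisfy
Assumption~\ref{ass:K} and are equivalent to $\{X_j\}$. We do not claim that
they are necessary for each single field.

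To obtain a condition free of the weights, we use \eqref{eq:F}. Since
$\sum_j\|P_0X_j\|_2^2=\|X_0\|_2^2$, this series defines a square integrable
function on the torus $[-\pi,\pi)^d$, with normalized Lebesgue measure
$\lambda$. Its values lie in the complexification of $H_X$, and
$F(-\theta)=\overline{F(\theta)}$. With
$\hat b_n(\theta)=\sum_jb_{n,j}e^{\ii\langle j,\theta\rangle}$ we have
\begin{equation}\label{eq:fourier}
\sum_ke^{\ii\langle k,\theta\rangle}h_{n,k}=\hat b_n(\theta)F(\theta).
\end{equation}
This is immediate for finitely supported weights, and follows in general by
passing to an almost everywhere convergent subsequence. In particular
$\|F\|_2^2$ is the spectral density.

\begin{Coro}\label{cor:main}
Suppose Assumption~\ref{ass:K} holds, and consider the condition
\begin{equation}\label{eq:compact}
\frac{F(\theta)}{1+\|F(\theta)\|_2}\ \text{ lies in a fixed compact set for
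almost every }\theta.
\end{equation}
\begin{itemize}
\item[(a)] Under \eqref{eq:compact}, the convergence \eqref{eq:CLT} holds for
all weights satisfying \eqref{eq:flat} and \eqref{eq:liminf}.
\item[(b)] If \eqref{eq:compact} fails, there are finitely supported weights
satisfying \eqref{eq:flat} and \eqref{eq:liminf}, and a Bernoulli random field
projectively equivalent to $\{X_j\}$, for which \eqref{eq:CLT} fails.
\end{itemize}
\end{Coro}

Under Hannan's condition $F$ is continuous, so (a) contains
\cite[Theorem 2.5]{KVW}. Example~\ref{ex:beyond} shows that the improvement is
strict for Bernoulli random fields already.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
A bounded set is relatively compact if and only if $\Pi_r\to I$ uniformly on it.
Thus \eqref{eq:compact} means that the nonincreasing sequence
\[
\eta_r=\esssup_\theta\frac{\|(I-\Pi_r)F(\theta)\|_2}{1+\|F(\theta)\|_2}
\]
tends to zero.

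(a) Normalize so that $b_n=1$. By \eqref{eq:fourier} and Parseval's identity,
\[
\sum_k\|(I-\Pi_r)h_{n,k}\|_2^2
=\int|\hat b_n|^2\|(I-\Pi_r)F\|_2^2\,d\lambda\le2\eta_r^2(1+\sigma_n^2).
\]
With \eqref{eq:liminf} this gives \eqref{eq:tight}. Next, for fixed $s$ we have
$\E(h_{n,k}g_s)=\sum_jb_{n,j+k}a_j$, where $a_j=\E(g_sP_0X_j)$ is square
summable. Hence
\[
\sup_k|\E(h_{n,k}g_s)|\le\sup_j|b_{n,j}|\sum_{|j|\le R}|a_j|
+\Bigl(\sum_{|j|>R}a_j^2\Bigr)^{1/2}.
\]
Letting $n\to\infty$ and then $R\to\infty$, we get
$\sup_k\|\Pi_rh_{n,k}\|_2\to0$ for every $r$. Together with \eqref{eq:tight} and
\eqref{eq:liminf}, this yields \eqref{eq:small}. Now apply
Theorem~\ref{thm:main}(a).

(b) Suppose $\eta_r>\delta>0$ for all $r$. Choose symmetric sets $B_n$, with
$0<\lambda(B_n)\le1/n$, on which $\|(I-\Pi_n)F\|_2>\delta(1+\|F\|_2)$. The
function $\phi_n=\lambda(B_n)^{-1/2}\ind_{B_n}$ has $L^2$ norm one, its Fourier
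coefficients are real and bounded by $n^{-1/2}$, and
\[
\int|\phi_n|^2\|(I-\Pi_n)F\|_2^2\,d\lambda
>\delta^2\int|\phi_n|^2(1+\|F\|_2^2)\,d\lambda.
\]
The Fej\'er means of $\phi_n$ converge to it boundedly and in measure. So one of
them has norm at least $1/2$ and satisfies the same inequality; take it as
$\hat b_n$. Then \eqref{eq:flat} holds, and
\[
\sigma_n^2\ge\sum_k\|(I-\Pi_n)h_{n,k}\|_2^2\ge\delta^2(b_n^2+\sigma_n^2).
\]
Thus \eqref{eq:liminf} holds and \eqref{eq:tight} fails. Apply
Theorem~\ref{thm:main}(b).
\end{proof}

The theorem rests on the following finite-dimensional case. Its proof is a
Lindeberg-type computation in the spirit of \cite{Dedecker}.

\begin{Lem}\label{lem:finite}
Suppose Assumption~\ref{ass:K} holds, and let $D^1,\dots,D^r\in H$. Let
$c_{n,j}\in\R^r$ have Euclidean norms $w_{n,j}$ with $\sum_jw_{n,j}^2\le1$ and
$\sup_jw_{n,j}\to0$. Then $Z_n=\sum_j\sum_{s}c_{n,j}^sU^jD^s$ satisfies
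\[
\E e^{\ii tZ_n}-e^{-t^2\var(Z_n)/2}\to0\quad\text{for all }t\in\R.
\]
\end{Lem}

\begin{proof}
We may assume that each $c_n$ has finite support. By orthogonality, replacing
each $D^s$ by $\tilde D^s\in H$ changes $Z_n$ by at most
$\sum_s\|D^s-\tilde D^s\|_2$ in $L^2$. So it is enough to treat $D^s$ in a dense
subset of $H$. For bounded $f$, the variable $P_0f-\E(P_0f\mid\cM_m)$ is
bounded, belongs to $H$ by Lemma~\ref{lem:basic}(a), and tends to $P_0f$ as
$m\to\infty$. We may therefore assume that the $D^s$ are bounded and that, for
some $m$,
\begin{equation}\label{eq:range}
\E(D^s\mid\cM_m)=0,\quad s=1,\dots,r.
\end{equation}

We drop the index $n$; constants may depend on $t,m,d$ and $D^1,\dots,D^r$.
Choose a total order $\prec$ on the support of $c$ along which $\ell$ is
nondecreasing. Set $Y_j=\sum_sc_j^sU^jD^s$ and
\[
A_j=\sum_{k\prec j}Y_k,\qquad N_j=\sum_{k\prec j,\ |k-j|<dm}Y_k,\qquad
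V_j=Y_j^2+2Y_jN_j.
\]
With $u_j=\sum_{|k-j|<dm}w_k$ we have $|Y_j|\le Cw_j$, $|N_j|\le Cu_j$ and
$\sum_ju_j^2\le C$. By orthogonality, $\E V_j=\E Y_j^2$.

By \eqref{eq:geom}, $U^{-j}(A_j-N_j)$ is $\cM_m$-measurable. Hence
\eqref{eq:range} gives $\E[Y_je^{\ii t(A_j-N_j)}]=0$. Taylor's formula gives
\[
e^{\ii t(A_j+Y_j)}-e^{\ii tA_j}
=\ii tY_je^{\ii t(A_j-N_j)}-\frac{t^2}2e^{\ii tA_j}V_j+O(w_ju_j^2).
\]
Put $\varphi_j=\exp(\ii tA_j+t^2\var(A_j)/2)$. Using
$\var(A_j+Y_j)=\var(A_j)+\E V_j$ and telescoping, we obtain
\begin{equation}\label{eq:telescope}
e^{t^2\var(Z)/2}\,\E e^{\ii tZ}-1
=-\frac{t^2}2\sum_j\E\bigl[\varphi_j(V_j-\E V_j)\bigr]+O\bigl(\sup_jw_j\bigr).
\end{equation}

Fix $\delta\in(0,1)$. For large $n$, split the support into at most $1+1/\delta$
intervals $J$ of the order $\prec$, each with $\sum_{j\in J}w_j^2\le2\delta$. If
$a$ is the first element of $J$, then $\E|\varphi_j-\varphi_a|\le C\sqrt\delta$
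for $j\in J$. Since $|V_j-\E V_j|\le Cu_j^2$ and $|\varphi_a|\le C$, the sum in
\eqref{eq:telescope} has modulus at most
\[
C\sqrt\delta+C\sum_J\Bigl\|\sum_{j\in J}(V_j-\E V_j)\Bigr\|_1 .
\]
Each inner sum consists of a bounded number of terms $\sum_ja_j(U^jf-\E f)$,
where $f=D^sU^lD^{s'}$, $|l|<dm$ and $|a_j|\le2w_jw_{j+l}$. These tend to zero
in $L^1$ by Lemmas~\ref{lem:basic}(c) and~\ref{lem:BH}. Let $n\to\infty$ and
then $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) By \eqref{eq:small}, Lemma~\ref{lem:finite} applies for each $r$ to
$Z_{n,r}=\sigma_n^{-1}\sum_kU^k\Pi_rh_{n,k}$. Moreover
\[
\|S_n/\sigma_n-Z_{n,r}\|_2^2=1-\var(Z_{n,r})
=\sigma_n^{-2}\sum_k\|(I-\Pi_r)h_{n,k}\|_2^2.
\]
By \eqref{eq:tight}, letting $n\to\infty$ and then $r\to\infty$ gives
$\E e^{\ii tS_n/\sigma_n}\to e^{-t^2/2}$.

(b) Let $\{\epsilon'_k\}_{k\in\Zd}$ be i.i.d.\ uniform on $[0,1]$. Given a
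linear isometry $\Phi$ from $H_X$ into the centered functions of $L^2[0,1]$, set
\[
X_j'=\sum_k(\Phi P_0X_{j-k})(\epsilon_k').
\]
This is a Bernoulli random field with $P_0X'_j=(\Phi P_0X_j)(\epsilon_0')$, so
it is projectively equivalent to $\{X_j\}$. Its weighted sum is the sum of
independent variables $S_n'=\sum_k(\Phi h_{n,k})(\epsilon_k')$, with variance
$\sigma_n^2$. It remains to choose $\Phi$.

Suppose first that \eqref{eq:tight} fails. As in \cite[Example 3.2]{KVW}, we use
variables that are rarely nonzero. For some $\delta>0$ we can choose inductively
$n_1<n_2<\cdots$, $0=r_0<r_1<\cdots$ and finite sets $\Lambda_l\subset\Zd$ with
\[
\sum_{k\in\Lambda_l}\|(\Pi_{r_l}-\Pi_{r_{l-1}})h_{n_l,k}\|_2^2
\ge\delta\sigma_{n_l}^2.
\]
Let the $\Phi g_s$ be centered functions of norm one with disjoint supports,
such that the supports with $r_{l-1}<s\le r_l$ have total measure at most
$2^{-l}/|\Lambda_l|$. Then
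\[
W_l=\sum_{k\in\Lambda_l}
\bigl(\Phi(\Pi_{r_l}-\Pi_{r_{l-1}})h_{n_l,k}\bigr)(\epsilon'_k)
\]
satisfies $\PP(W_l\ne0)\le2^{-l}$ and, by orthogonality,
$\E(S'_{n_l}-W_l)^2\le(1-\delta)\sigma_{n_l}^2$. Every limit law of
$S'_{n_l}/\sigma_{n_l}$ thus has second moment at most $1-\delta$, and
\eqref{eq:CLT} fails.

Suppose now that \eqref{eq:tight} holds and \eqref{eq:small} fails. Along a
subsequence there are $k_n$ such that $x_n=h_{n,k_n}/\sigma_n$ has norm bounded
away from zero. By \eqref{eq:tight}, a further subsequence converges to some
$x\ne0$. Choose $\Phi$ so that $\Phi x$ takes only the values $\pm\|x\|_2$. By
independence, along this subsequence
\[
|\E e^{\ii tS_n'/\sigma_n}|\le|\E e^{\ii t(\Phi x_n)(\epsilon'_0)}|
\to|\cos(t\|x\|_2)|.
\]
The limit vanishes for some $t$, so \eqref{eq:CLT} fails again.
\end{proof}

\begin{Example}\label{ex:beyond}
If $\sum_{i,j}|\E(P_0X_i\,P_0X_j)|<\infty$, then \eqref{eq:F} converges
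uniformly and \eqref{eq:compact} holds. For instance, let $d=1$, let the
$\epsilon_j$ be independent random signs, and let
$X_j=\sum_{k\ge1}a_k\epsilon_{j-k}\epsilon_{j-2k}$. The variables
$P_0X_k=a_k\epsilon_0\epsilon_{-k}$ are orthogonal. So \eqref{eq:compact} holds
for all $a\in\ell^2$, while Hannan's condition requires $a\in\ell^1$.

Long memory is also allowed. If $F$ is continuous and nowhere zero, then
$\{\sum_ka_kX_{j-k}\}_j$ satisfies \eqref{eq:compact} for every
$a\in\ell^2(\Zd)$. Indeed, filtering multiplies $F$ by a scalar function, and
the set of all $zF(\theta)/\|F(\theta)\|_2$ with $|z|\le1$ is compact.
\end{Example}

\begin{Rem}
Commutation can be avoided by changing the projections. Let the action be mixing,
let $\mathcal G_j=\sigma(\epsilon_k:k\le j\text{ lexicographically})$, and
replace $P_j$ by
$Q_j=\E(\,\cdot\mid\mathcal G_j)-\E(\,\cdot\mid\mathcal G_{j-e_d})$. Then parts
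(a) of Theorem~\ref{thm:main} and Corollary~\ref{cor:main} hold without
Assumption~\ref{ass:K}, provided $X_0=\sum_jQ_jX_0$. In the proof of
Lemma~\ref{lem:finite} one omits \eqref{eq:range}, takes the lexicographic order
for $\prec$, and sets $N_j=0$.
\end{Rem}

\begin{Rem}
The variable $F(\theta)$ is the martingale difference used by Peligrad and Wu
\cite{PW} to prove a central limit theorem for Fourier sums at almost every
fixed frequency. See \cite{Bjorklund} for a recent multidimensional result on
Fourier sums. Arbitrary weights can move from one frequency to another as $n$
grows, and \eqref{eq:compact} is the uniformity that this requires.
\end{Rem}

\section{Central limit theorems for general commuting filtrations}
\label{sec:general}

In this section the filtration is only assumed to be commuting. We consider
weights that are asymptotically shift invariant,
\begin{equation}\label{eq:shift}
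\lim_{n\to\infty}\frac1{b_n^2}\sum_j(b_{n,j+e_q}-b_{n,j})^2=0,\quad q=1,\dots,d,
\end{equation}
or that give little mass to each coordinate hyperplane,
\begin{equation}\label{eq:light}
\lim_{n\to\infty}\ \sup_{i\in\Z}\frac1{b_n^2}\sum_{j:j_q=i}b_{n,j}^2=0,
\quad q=1,\dots,d.
\end{equation}
The mass of a hyperplane is at most $\sum_j|b_{n,j+e_q}^2-b_{n,j}^2|$, so
\eqref{eq:shift} implies \eqref{eq:light} by the Cauchy--Schwarz inequality.

\begin{Thm}\label{thm:general}
Suppose that the filtration is commuting, that $X_0=\sum_jP_jX_0$, and that $F$
is continuous, as is the case under \eqref{eq:Hannan}. Let $\sigma=\|F(0)\|_2$.
\begin{itemize}
\item[(a)] Let the action be ergodic. Then $S_n/b_n\weakto\cN(0,\sigma^2)$ for
all weights satisfying \eqref{eq:shift} if and only if
\begin{equation}\label{eq:rect}
\frac1{\sqrt{n_1\cdots n_d}}\sum_{j_1=1}^{n_1}\cdots\sum_{j_d=1}^{n_d}X_j
\weakto\cN(0,\sigma^2)\quad\text{as }\min_qn_q\to\infty.
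\end{equation}
\item[(b)] Let the action be mixing of order four. Then \eqref{eq:CLT} holds for
all weights satisfying \eqref{eq:light} and \eqref{eq:liminf}.
\end{itemize}
\end{Thm}

The first step of the proof reduces \eqref{eq:rect} to the martingale difference
$F(0)$. So \eqref{eq:rect} holds if one of $T_{e_1},\dots,T_{e_d}$ is ergodic
\cite{V15}, and more generally if one of them has zero entropy on the factor of
product type \cite[Theorem 2]{V26}. Part (a) extends \cite[Corollary 2.6]{KVW}
to all these actions.

We first prove a result for arrays, without stationarity. Let
$a=\{a_j\}_{j\in\Zd}$ be finitely supported. For a nonempty proper subset $I$ of
$\{1,\dots,d\}$, let $a_I$ be $a$ viewed as a matrix with row index
$(j_q)_{q\in I}$ and column index $(j_q)_{q\notin I}$. Set
\[
\|a\|_*=\max_I\|a_I\|_{\rm op}\le\|a\|_{\ell^2},
\]
with $\|a\|_*=0$ if $d=1$. Let $\{\gamma_i^q\}_{i\in\Z,\,q\le d}$ be i.i.d.\
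standard normal variables independent of $\mathcal B$, and set
\[
G(a)=\sum_ja_j\gamma^1_{j_1}\cdots\gamma^d_{j_d},\qquad
\kappa(a)=\E G(a)^4-3\|a\|_{\ell^2}^4.
\]

We use two facts due to Nualart and Peccati \cite{NuP}; see also
\cite[Section 5.2]{NP}. First, $G(a_n)\weakto\cN(0,s^2)$ if
$\|a_n\|_{\ell^2}\to s$ and $\kappa(a_n)\to0$. Second, $\kappa(a)$ is comparable,
with constants depending only on $d$, to the sum of the squared norms of the
contractions of orders $1,\dots,d-1$ of the symmetric kernel of $G(a)$. That sum
is $\sum_{r=1}^{d-1}\tr[(M_rM_r^\top)^2]$, where $M_r$ is the kernel viewed as a
matrix with $r$ row variables. The nonzero part of $d!M_r$ consists of $d!$
blocks, each a copy of some $a_I$ with $|I|=r$, and every such $I$ occurs.
Therefore
\begin{equation}\label{eq:kappa}
c_d\|a\|_*^4\le\kappa(a)\le C_d\|a\|_*^2\|a\|_{\ell^2}^2.
\end{equation}

We also use Rio's martingale inequality \cite[Theorem 2.1]{Rio}, applied once in
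each direction as in \cite{KVW}: if $p\ge2$ and $P_jY_j=Y_j$, then
\begin{equation}\label{eq:Rio}
\Bigl\|\sum_jY_j\Bigr\|_p^2\le(p-1)^d\sum_j\|Y_j\|_p^2.
\end{equation}

\begin{Prop}\label{prop:array}
Let $Y_{n,j}=w_{n,j}D_{n,j}$, where $P_jD_{n,j}=D_{n,j}$ and $\{D_{n,j}^2\}$ is
uniformly integrable. Suppose that the deterministic arrays $w_n$ are finitely
supported and bounded in $\ell^2$, that
$\sup_{q,i}\sum_{j_q=i}w_{n,j}^2\to0$, and that $\sum_jY_{n,j}^2$ converges in
probability to a constant $s^2$. Then $\|Y_n\|_*\to0$ in probability if and only
if $G(Y_n)\weakto\cN(0,s^2)$, and in that case
\[
\sum_jY_{n,j}\weakto\cN(0,s^2).
\]
\end{Prop}

\begin{proof}
Suppose $\|Y_n\|_*\to0$ in probability. Pass to almost surely convergent
subsequences and condition on $\mathcal B$. Then \eqref{eq:kappa} and the first
fact above give $G(Y_n)\weakto\cN(0,s^2)$.

Conversely, assume this convergence, and let $A_n=\{\sum_jY_{n,j}^2\le s^2+1\}$.
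Then $\PP(A_n)\to1$, and $G(Y_n)\ind_{A_n}$ is bounded in $L^8$ by
hypercontractivity. Hence $\E[\kappa(Y_n)\ind_{A_n}]\to3s^4-3s^4=0$, and
\eqref{eq:kappa} gives $\|Y_n\|_*\to0$ in probability.

For the last assertion, set
$Z_n^{(q)}=\sum_jY_{n,j}\gamma_{j_1}^1\cdots\gamma_{j_q}^q$ for $0\le q\le d$, so
that $Z_n^{(d)}=G(Y_n)$. We show that $Z_n^{(q)}\weakto\cN(0,s^2)$ implies
$Z_n^{(q-1)}\weakto\cN(0,s^2)$. Let $W_{n,i}$ be the part of $Z_n^{(q-1)}$ with
$j_q=i$. Since $Z_n^{(q)}=\sum_i\gamma_i^qW_{n,i}$,
\begin{equation}\label{eq:laplace}
\E e^{\ii tZ_n^{(q)}}=\E\exp\Bigl(-\frac{t^2}2\sum_iW_{n,i}^2\Bigr).
\end{equation}
By the continuity theorem for Laplace transforms, $\sum_iW_{n,i}^2\to s^2$ in
probability. The $W_{n,i}$ are martingale differences for the filtration
$\cF_i^{(q)}\vee\sigma(\gamma^1,\dots,\gamma^{q-1})$. By McLeish's theorem
\cite[Theorem 2.3]{McLeish}, it only remains to check that
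$\E\max_iW_{n,i}^2\to0$.

Define $W'_{n,i}$ as $W_{n,i}$, with $P_j(D_{n,j}\ind_{\{|D_{n,j}|\le K\}})$ in
place of $D_{n,j}$. These variables are bounded by $2^dK$. Applying
\eqref{eq:Rio} conditionally on the $\gamma$'s gives
$\E(W'_{n,i})^4\le C_K(\sum_{j_q=i}w_{n,j}^2)^2$, so $\sum_i\E(W'_{n,i})^4\to0$.
Finally,
\[
\E\max_iW_{n,i}^2\le2\Bigl(\sum_i\E(W'_{n,i})^4\Bigr)^{1/2}
+2\sum_jw_{n,j}^2\,\E\bigl[D_{n,j}^2\ind_{\{|D_{n,j}|>K\}}\bigr].
\]
Let $n\to\infty$ and then $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Since $F$ is bounded, $\|S_n\|_2\le Cb_n$ for all weights. We may thus assume
that the weights are finitely supported and that $b_n=1$.

(a) Rectangles satisfy \eqref{eq:shift}, which gives one implication. We assume
\eqref{eq:rect} and prove the other in three steps.

\medskip\noindent 1) Let $D=F(0)\in H$. Condition \eqref{eq:shift} says that
$\int|e^{\ii\theta_q}-1|^2|\hat b_n|^2d\lambda\to0$ for all $q$. So the
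probability measures $|\hat b_n|^2d\lambda$ converge weakly to the point mass at
$0$, and
\[
\Bigl\|S_n-\sum_jb_{n,j}U^jD\Bigr\|_2^2
=\int|\hat b_n|^2\|F-F(0)\|_2^2\,d\lambda\to0.
\]
Hence we may assume $X_0=D$.

\medskip\noindent 2) Let $\xi_L=\{L^{-d/2}U^jD\}_{j\in[1,L]^d}$. By the ergodic
theorem, $\|\xi_L\|_{\ell^2}^2\to\sigma^2$ in $L^1$. We claim that
$\E\|\xi_L\|_*^2\to0$.

We use the following theorem of Voln\'y (\cite{V19}; the proof for $d>2$ is
completed in \cite[Theorem 1]{V26}). For an ergodic action with a commuting
filtration, the normalized rectangular sums of any element of $H$ converge in
distribution as $\min_qn_q\to\infty$. The enlarged field
$(\epsilon_j,\gamma_{j_1}^1,\dots,\gamma_{j_d}^d)$ has a commuting filtration.
It is ergodic, since the $\Zd$-action on the $\gamma$'s is weakly mixing. So the
theorem applies to $D^{(q)}=D\gamma_0^1\cdots\gamma_0^q$ and gives limit laws
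$\nu_0,\dots,\nu_d$, with $\nu_0=\cN(0,\sigma^2)$.

Fix all sides of the rectangle except $n_q$, and let $n_q\to\infty$. Let $W$ be
the normalized sum of $U^jD^{(q-1)}$ over the section $j_q=1$, and let
$\mathcal I_q$ be the invariant $\sigma$-algebra of the $q$-th shift. The
characteristic function of the normalized sum for $D^{(q-1)}$ tends to
$\E\exp(-t^2\E(W^2\mid\mathcal I_q)/2)$, by the central limit theorem for
stationary martingale differences \cite{HH}. The one for $D^{(q)}$ has the same
limit, by \eqref{eq:laplace} and the ergodic theorem. Letting the other sides
tend to infinity, we get $\nu_q=\nu_{q-1}$.

In particular $G(\xi_L)\weakto\cN(0,\sigma^2)$, so $\|\xi_L\|_*\to0$ in
probability by Proposition~\ref{prop:array}. The claim follows, since
$\|\xi_L\|_*^2\le\|\xi_L\|_{\ell^2}^2$ is uniformly integrable.

\medskip\noindent 3) Let $Y_{n,j}=b_{n,j}U^jD$. Tile $\Zd$ by translates of
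$[1,L]^d$, and define $\bar Y_n$ by replacing the weights by their average on
each tile. By \eqref{eq:shift}, $\E\|Y_n-\bar Y_n\|_{\ell^2}^2\to0$ for fixed
$L$. The squared operator norm of a block matrix is at most the sum of the
squared norms of its blocks. Applying this to $\bar Y_n$ and using stationarity,
we get
\[
\limsup_{n\to\infty}\E\|Y_n\|_*^2\le\E\|\xi_L\|_*^2.
\]
Similarly, by the triangle inequality over the tiles,
\[
\limsup_{n\to\infty}\E\bigl|\|Y_n\|_{\ell^2}^2-\sigma^2\bigr|
\le\E\bigl|\|\xi_L\|_{\ell^2}^2-\sigma^2\bigr|.
\]
Both bounds vanish as $L\to\infty$, and Proposition~\ref{prop:array} completes
the proof of (a).

\medskip
(b) Fix $\eta>0$. By Fej\'er's theorem there are a finite set $\Lambda$ and
bounded $D^l\in H$ such that
$\sum_{l\in\Lambda}e^{-\ii\langle l,\theta\rangle}D^l$ is uniformly within $\eta$
of $F$. Set
\[
Y_{n,k}=\sum_{l\in\Lambda}b_{n,k+l}U^kD^l,\qquad
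w_{n,k}=\sum_{l\in\Lambda}|b_{n,k+l}|,\qquad Z_n=\sum_kY_{n,k}.
\]
Then $\|S_n-Z_n\|_2\le\eta$ by \eqref{eq:fourier}, and $|Y_{n,k}|\le Cw_{n,k}$.
By Lemma~\ref{lem:BH}, $\sum_kY_{n,k}^2-\var(Z_n)\to0$ in $L^1$.

Fix $I$, write $k=(x,y)$ for the row and column indices, and drop $n$. Then
\[
\E\|Y_I\|_{\rm op}^4\le\E\tr[(Y_IY_I^\top)^2]
=\sum_{x,x',y,y'}\E(Y_{xy}Y_{xy'}Y_{x'y}Y_{x'y'}).
\]
By mixing of order four, a term with $|x-x'|>R$ and $|y-y'|>R$ is bounded by
$\beta(R)w_{xy}w_{xy'}w_{x'y}w_{x'y'}$, where $\beta(R)\to0$ does not depend on
$n$. These terms contribute at most $\beta(R)\|w\|_{\ell^2}^4$. With
$\mu_x=\sum_yw_{xy}^2$, the terms with $|x-x'|\le R$ contribute at most
\[
C\sum_{|x-x'|\le R}\mu_x\mu_{x'}\le C(2R+1)^d\|w\|_{\ell^2}^2\sup_x\mu_x,
\]
which tends to zero by \eqref{eq:light}. The terms with $|y-y'|\le R$ are
treated in the same way. Thus $\|Y_n\|_*\to0$ in probability.

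Proposition~\ref{prop:array}, applied along subsequences on which $\var(Z_n)$
converges, gives $\E e^{\ii tZ_n}-e^{-t^2\var(Z_n)/2}\to0$. Since $\eta$ is
arbitrary, the same holds for $S_n$. As $\sigma_n$ is bounded and satisfies
\eqref{eq:liminf}, \eqref{eq:CLT} follows.
\end{proof}

\begin{Rem}
By Lemma~\ref{lem:basic}(c) and Theorem~\ref{thm:general}(b),
Assumption~\ref{ass:K}(ii) can be removed from Corollary~\ref{cor:main}(a) when
$F$ is continuous and \eqref{eq:light} holds. We do not know whether it can be
removed altogether for $d\ge3$.
\end{Rem}

\section{Central limit theorems for sums over arbitrary sets}\label{sec:sets}

We now take $S_n=\sum_{j\in\Gamma_n}X_j$, where $\Gamma_n\subset\Zd$ are finite
sets with $|\Gamma_n|\to\infty$. Then \eqref{eq:flat} is automatic, and
Corollary~\ref{cor:main} and Theorem~\ref{thm:general} give the following.

\begin{Coro}\label{cor:sets}
\textup{(a)} Under Assumption~\ref{ass:K} and \eqref{eq:compact}, the
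convergence \eqref{eq:CLT} holds whenever $\liminf_n\sigma_n^2/|\Gamma_n|>0$.

\textup{(b)} In the setting of Theorem~\ref{thm:general}, suppose that one
coordinate shift is ergodic and that
$|\Gamma_n\triangle(\Gamma_n+e_q)|=o(|\Gamma_n|)$ for all $q$. Then
$S_n/|\Gamma_n|^{1/2}\weakto\cN(0,\sigma^2)$.
\end{Coro}

For $d=1$, Assumption~\ref{ass:K} only says that the remote past is trivial. One
might hope that for $d\ge2$ it suffices to have a commuting filtration whose
remote past is trivial in each direction. This is false, even for bounded
martingale differences and a mixing action.

\begin{Example}
We use Ledrappier's system \cite{Ledrappier}; positive results for it can be
found in \cite{CC}. Let $R=\mathbb F_2[u,u^{-1},(1+u)^{-1}]$, and let $\Omega$ be
the dual of its additive group, with Haar measure. The characters $\chi_\rho$,
$\rho\in R$, take the values $\pm1$ and form an orthonormal basis of $L^2$. For
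$j\in\Z^2$ put $\pi_j=u^{-j_1}(1+u)^{-j_2}$. Define the action by
$U^j\chi_\rho=\chi_{\pi_j\rho}$, and let $X_j=\epsilon_j=\chi_{\pi_j}$. For
nonzero $\rho,\rho'$, the equation $\pi_j\rho=\rho'$ has at most one solution
$j$. So the action is mixing.

Conditioning on a family of characters is the projection onto the span of the
group that they generate. Hence $\E_i^{(1)}$ fixes $\chi_\rho$ if the rational
function $\rho$ has order at least $-i$ at $u=0$, and sends it to zero
otherwise. The operator $\E_i^{(2)}$ does the same with the order at $u=1$. It
follows that the filtration is commuting, that $\bigcap_i\cF_i^{(1)}$ and
$\bigcap_i\cF_i^{(2)}$ are trivial, and that $P_jX_j=X_j$. In particular
Hannan's condition holds, and $\sigma_n^2=|\Gamma_n|$ for any sets.

If $N$ is a power of $2$, then $(1+u)^N=1+u^N$, so $X_{(0,-N)}=X_0X_{(-N,0)}$.
Take $\Gamma_n=\{(-2^l,0),(0,-2^l):1\le l\le n\}$. Then
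\[
\frac{S_n}{\sigma_n}=\frac{1+X_0}{\sqrt{2n}}\sum_{l=1}^nX_{(-2^l,0)}.
\]
The variables $X_{(i,0)}$, $i\in\Z$, are independent random signs, since the
powers of $u$ are linearly independent. Thus $S_n/\sigma_n$ converges to the
mixture $\frac12\delta_0+\frac12\cN(0,2)$, which is not normal.
\end{Example}

\section{The optimal constant in the moment inequality}\label{sec:constant}

For Bernoulli random fields and $p\ge2$, it is shown in \cite[Lemma 2.2]{KVW}
that
\begin{equation}\label{eq:moment}
\Bigl\|\sum_ja_jX_j\Bigr\|_p\le C_{p,d}\|a\|_{\ell^2}\sum_j\|P_0X_j\|_p,
\qquad C_{p,d}=(p-1)^{d/2}.
\end{equation}
Remarks 2.3 and 4.4 there ask whether this constant is optimal for $d\ge2$, and
whether it can be made independent of $d$. Products of independent
one-dimensional sequences, as in \cite{WW}, were used in \cite{EG} to show that
the order in $p$ is optimal for general fields of martingale differences. Such
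products are not Bernoulli, but Bernoulli random fields can imitate them.

\begin{Thm}
For all $p\ge2$ and $d\ge1$, the smallest constant for which \eqref{eq:moment}
holds for all Bernoulli random fields is $(p-1)^{d/2}$.
\end{Thm}

\begin{proof}
We first construct nearly extremal stationary sequences; compare \cite{Rio}. Let
$\{\xi_i\}_{i\in\Z}$ be independent random signs. Take $\delta\in(0,1)$, set
$\tau=\|1+\delta\xi_0\|_p>1$, and for $0<r<1/\tau$ define
\[
Z_i=\sum_{k\ge0}r^k\prod_{l=0}^{k-1}(1+\delta\xi_{i-l}),\qquad
Y_i=\xi_iZ_{i-1}.
\]
Then $Z_i=1+rZ_{i-1}+r\delta Y_i$, and therefore
\[
Z_0-\E Z_0=\sum_{i\le0}\alpha_iY_i,\qquad\alpha_i=\delta r^{1-i},\qquad
\|\alpha\|_{\ell^2}^2=\frac{\delta^2r^2}{1-r^2}.
\]
As $r\uparrow1/\tau$, the mean $\E Z_0=1/(1-r)$ stays bounded, while
$\|Y_0\|_p^p=\|Z_0\|_p^p\ge\sum_k(r\tau)^{kp}\to\infty$. Hence
\[
\frac{\|\sum_i\alpha_iY_i\|_p}{\|\alpha\|_{\ell^2}\|Y_0\|_p}
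\to\frac{\sqrt{\tau^2-1}}\delta,
\]
and $\tau^2=1+(p-1)\delta^2+O(\delta^4)$ as $\delta\to0$. Fix
$0<c<\sqrt{p-1}$. By truncation we obtain a finitely supported $\alpha$ and
variables $Y_i=\xi_iz(\xi_{i-1},\dots,\xi_{i-M})$ such that
$\|\sum_i\alpha_iY_i\|_p>c\|\alpha\|_{\ell^2}\|Y_0\|_p$.

Now let $\epsilon_k=(\epsilon_k^1,\dots,\epsilon_k^d)$, $k\in\Zd$, where all
entries are independent random signs. For $N\in\N$, let $\xi_j^q$ be the sign of
the sum of $\epsilon_k^q$ over the $(2N+1)^{d-1}$ points $k$ with $k_q=j_q$ and
$j_s-2N\le k_s\le j_s$ for $s\ne q$. Define the Bernoulli random field
\[
X_j=\prod_{q=1}^d\xi_j^q\,z(\xi^q_{j-e_q},\dots,\xi^q_{j-Me_q}).
\]
For each $q$, the variable $X_j$ is $\cF^{(q)}_{j_q}$-measurable, and it changes
sign when all $\epsilon_k^q$ with $k_q=j_q$ change sign. Thus $P_jX_j=X_j$. The
$d$ factors are independent, so $\sum_j\|P_0X_j\|_p=\|Y_0\|_p^d$.

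For fixed $j$, the sums defining $\xi_j^q$ and $\xi^q_{j_qe_q}$ differ in a
proportion of terms that vanishes as $N\to\infty$. Hence
$\PP(\xi_j^q\ne\xi^q_{j_qe_q})\to0$. The variables $\xi^q_{ie_q}$, $i\in\Z$,
$q\le d$, are independent random signs. Take $a_j=\prod_q\alpha_{j_q}$. With
probability tending to one, $\sum_ja_jX_j$ then equals a product of $d$
independent copies of $\sum_i\alpha_iY_i$. All these variables are bounded
uniformly in $N$, so
\[
\lim_{N\to\infty}\Bigl\|\sum_ja_jX_j\Bigr\|_p
=\Bigl\|\sum_i\alpha_iY_i\Bigr\|_p^d>c^d\|a\|_{\ell^2}\|Y_0\|_p^d.
\]
Letting $c\uparrow\sqrt{p-1}$ completes the proof.
\end{proof}

\end{document}
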